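\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\barM{\overline{\cM}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fd}{fd}
\newcommand{\Tev}{{\mathsf{Tev}}}
\newcommand{\vTev}{{\mathsf{vTev}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The enumerativity threshold for Tevelev degrees]{The enumerativity threshold for Tevelev degrees of complete intersections}
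\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian and Pandharipande proved that the virtual Tevelev degrees of a hypersurface of low degree are enumerative once the degree $d$ of the map is large compared to the genus $g$. We find the exact threshold. Let $X$ be any nonsingular complete intersection of dimension $r$ and Fano index $\iota$, where $r/2<\iota<r$. For all but finitely many $(g,d)$, the stable maps being counted are transverse and have nonsingular domains if and only if $(2\iota-r)d>r(2g-2+c)$, where $c=\max\{2,\lfloor r/(r+1-\iota)\rfloor\}$. When equality holds and $g$ is large, the geometric Tevelev degree is strictly smaller than the virtual one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Tevelev degrees of complete intersections}

\subsection{Definitions}
Let $X\subset\bP(V)=\bP^{r+s}$ be a nonsingular complex complete intersection of dimension $r$, cut out by forms $F^1,\ldots,F^s$ of degrees $e_1,\ldots,e_s\geq 2$. Set
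$$q=\sum_{j=1}^s(e_j-1)\, ,\qquad \iota=r+1-q\, ,\qquad \kappa=2\iota-r\, ,\qquad c=\max\left\{2,\left\lfloor \frac rq\right\rfloor\right\},$$
so that $\iota$ is the Fano index. Throughout the paper, we assume
\begin{equation}\label{range}
\frac r2<\iota<r\, .
\end{equation}
Equivalently, $1\leq\kappa\leq r-2$, or $4\leq 2q\leq r+1$. For a hypersurface of degree $e$, the assumption reads $e\geq3$ and $r\geq 2e-3$.

A genus $g$ and a degree $d$ give a \textbf{well-posed} count if
\begin{equation}\label{wellposed}
\iota d=r(n+g-1)
\end{equation}
for an integer $n\geq0$ with $2g-2+n>0$. The \textbf{virtual Tevelev degree} $\vTev^X_{g,d}$ is then the virtual degree of
$$\tau:\barM_{g,n}(X,d)\to\barM_{g,n}\times X^n\, .$$
Fix a general point $(C,p_1,\ldots,p_n,x_1,\ldots,x_n)$ of the target. The \textbf{geometric Tevelev degree} $\Tev^X_{g,d}$ is the number of morphisms $f:C\to X$ of degree $d$ with $f(p_i)=x_i$, provided that these are finite in number and transverse. The proviso holds whenever $n\geq g+1$ by \cite[Proposition 14]{lp}.

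\begin{defn}
The degree $\vTev^X_{g,d}$ is \textbf{enumerative} if $\Tev^X_{g,d}$ is defined and equal to it. It is \textbf{strongly enumerative} if a general fiber of $\tau$ is finite and reduced, and contains only maps with nonsingular domain.
\end{defn}

The first notion is the one used in \cite{lp}. The second, which implies the first, is the one used in \cite{bllrst}.

\subsection{The virtual count}
Buch and Pandharipande have computed the virtual degrees in the range \eqref{range}.

\begin{thm}\cite{bp}\label{virtual}
If the count is well-posed, then
$$\vTev^X_{g,d}=\iota^g\prod_{j=1}^s\big((e_j-1)!\big)^n\, e_j^{\,(d-n)e_j-g+1}\, .$$
\end{thm}

\subsection{Enumerativity}
For hypersurfaces of degree $e\geq 3$ and dimension $r$, the following is known when $g$ is fixed and $d$ is sufficiently large.

\vspace{6pt}
\noindent$\bullet$ Lian and Pandharipande \cite[Theorem 11]{lp} proved enumerativity for $r>(e+1)(e-2)$. Lian \cite{lian} then computed the geometric degrees directly.

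\vspace{6pt}
\noindent$\bullet$ Beheshti, Lehmann, Lian, Riedl, Starr, and Tanimoto \cite{bllrst} proved strong enumerativity for all nonsingular hypersurfaces with $r\geq 3e-4$ and for general hypersurfaces with $r>e$. They expected $r\geq 2e-2$ to suffice for all nonsingular hypersurfaces.

\vspace{6pt}
\noindent$\bullet$ For Fermat hypersurfaces with $e\leq r\leq 2e-4$, strong enumerativity fails in every positive genus for arbitrarily large $d$ \cite{bllrst}. The lower bound in \eqref{range} therefore cannot be relaxed.

\vspace{6pt}
These results do not locate the degree at which enumerativity begins.

\begin{question}\label{question}
For exactly which $g$ and $d$ is $\vTev^X_{g,d}$ strongly enumerative?
\end{question}

\subsection{Main results}
Our first result answers Question \ref{question} in large genus. No generality assumption is made on $X$.

\begin{thm}\label{main}
There is a constant $g_0$, depending only on $r$, with the following property. If $X$ satisfies \eqref{range}, $g\geq g_0$, and the count is well-posed, then $\vTev^X_{g,d}$ is strongly enumerative if and only if
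\begin{equation}\label{threshold}
d>\frac{r(2g-2+c)}{2\iota-r}\, .
\end{equation}
\end{thm}

By \eqref{wellposed}, we have $2n-d=\kappa d/r-2g+2$. The inequality \eqref{threshold} is therefore equivalent to
$$2n-d>c\, .$$
In this range, the formula of Theorem \ref{virtual} is an actual count of maps. Our second result shows that the formula is no longer the actual count on the edge of the range.

\begin{thm}\label{strict}
If $g\geq g_0$, the count is well-posed, and the two sides of \eqref{threshold} are equal, then $\Tev^X_{g,d}$ is defined and
$$\Tev^X_{g,d}<\vTev^X_{g,d}\, .$$
\end{thm}

Equality occurs for infinitely many $g$ if $c$ is even or $r$ is odd: take $d$ to be a large multiple of $r$ with the parity of $c$, and $n=(d+c)/2$. For cubic fourfolds, it occurs for every $g\geq g_0$. The virtual degree of any nonsingular cubic fourfold is then enumerative for $d>4g$, and exceeds the geometric degree for $d=4g$.

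A part of the argument gives a bound in all genera.

\begin{prop}\label{allg}
For every $g\geq0$, a well-posed count with $n\geq rg+2$ is strongly enumerative. If $2\iota=r+1$, the converse also holds.
\end{prop}

Hence the criterion \eqref{threshold} is correct for all but finitely many well-posed pairs $(g,d)$. Exceptions do exist, see Example \ref{exception}.

\begin{rem}
We do not compute $g_0$. When $2n-d<c$, we show that a general fiber of $\tau$ meets the boundary, but we do not exclude an accidental cancellation of the boundary contributions.
\end{rem}

\subsection{Plan of the proof}
A boundary point in a general fiber of $\tau$ consists of a map $C\to X$, the \emph{spine}, with rational trees attached. The threshold \eqref{threshold} is the point at which constant spines disappear. The problem is to exclude nonconstant spines, whose degree may be close to $g$. The lack of a Brill--Noether theorem for such maps was identified as a basic difficulty in \cite{lp}. Even for quadrics, the dimension of the space of maps from a general curve is not fully understood \cite{lianq}.

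\vspace{6pt}
\noindent$\bullet$ In Section \ref{sec:lines}, we bound families of lines on all subvarieties of $X$.

\vspace{6pt}
\noindent$\bullet$ In Section \ref{sec:maps}, we use these bounds to estimate the dimension of the space of maps from a general curve, up to an error $o(g)$.

\vspace{6pt}
\noindent$\bullet$ In Section \ref{sec:range}, we find that the error is harmless unless the spine lies in a linear space of dimension $r/2$. There, the classical Brill--Noether theorem applies.

\vspace{6pt}
\noindent Theorem \ref{strict} is proven in Section \ref{sec:strict} by a positivity argument.

\section{Lines on subvarieties}\label{sec:lines}

\subsection{Overview}
For a closed subset $Y$ of a projective space, let $\Lambda(Y)\subset Y\times Y$ be the closed set of pairs of points which coincide or span a line contained in $Y$. For an irreducible closed subset $\Gamma\subset\Lambda(Y)$, let
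$$\fd(\Gamma)=2\dim\Gamma-\dim\pr_1(\Gamma)-\dim\pr_2(\Gamma)$$
be the sum of the dimensions of the general fibers of the two projections.

\begin{defn}
Let $a$ be a positive integer. We say that $Y$ has property $(L)_a$ if $\dim Y\leq 2a-1$ and $\fd(\Gamma)\leq 2a-2$ for all such $\Gamma$.
\end{defn}

Define
$$a_k=q+\frac{k\kappa}{r}\, .$$
This affine function of $k$ has slope strictly between $0$ and $1$, and satisfies $a_{r/2}=r/2+1$ and $a_r=\iota+1$. The goal of the section is the following statement.

\begin{prop}\label{lines}
Let $X$ satisfy \eqref{range}.
\begin{enumerate}
\item[(a)] $X$ has property $(L)_\iota$.
\item[(b)] Let $Y\subset X$ be an irreducible subvariety of dimension $k\geq1$ which is not a linear space of dimension $r/2$. Then $Y$ has property $(L)_a$ for an integer $a<a_k$.
\item[(c)] $X$ contains only finitely many linear spaces of dimension $r/2$.
\end{enumerate}
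\end{prop}

As in the work of Beheshti and Riedl \cite{br}, we study the equations for lines through a general point of $Y$. For hypersurfaces, a sharp bound on the dimension of a family of lines in terms of the variety it sweeps out is due to Yu \cite{yu}. We need a version for complete intersections, and for lines with two marked points which may be in special position.

\subsection{Polars along a tangent space}
We write $\widehat Y\subset V$ for the cone over $Y$, and use the same letter for a point of $\bP(V)$ and a vector representing it. The first lemma is a variant of Bott's vanishing argument \cite{bott}.

\begin{lem}\label{bott}
Let $Y\subset\bP(V)$ be an irreducible subvariety, and let $Z\subset Y\times\bP(V)$ be a closed subset disjoint from the diagonal. For general $z\in Y$, there is no nonzero $y\in T_z\widehat Y$ with $(z,y)\in Z$.
\end{lem}

\begin{proof}
Suppose otherwise. Then $k=\dim Y\geq1$, and there is a nonsingular projective variety $W$ of dimension $k$ with a morphism $(z,y):W\to Z$ such that $z$ is onto $Y$ and $y\in T_z\widehat Y$ generically. After blowing up $W$, the spaces $T_z\widehat Y$ extend to a subbundle $\mathcal T\subset V\otimes\cO_W$ of rank $k+1$. It contains the line subbundles $A=z^*\cO(-1)$ and $B=y^*\cO(-1)$, which are distinct at every point of $W$.

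If $\sigma$ is a local section of $A\subset V\otimes \cO_W$, then $d\sigma$ is a section of $\Omega_W\otimes\mathcal T$. Choose local retractions $\ell_\alpha:\mathcal T/B\to A$. The rule $\sigma\mapsto\ell_\alpha(d\sigma)$ defines local connections on $A$, whose differences represent a nonzero multiple of $c_1(A)\in H^1(W,\Omega_W)$. The cocycle $\ell_\alpha-\ell_\beta$ takes values in
$$N=\mathcal{H}om\big(\mathcal T/(A\oplus B),A\big)\, .$$
So $c_1(A)$ comes from $H^1(W,N)$ under a homomorphism $N\to\Omega_W$. Since $N$ has rank $k-1$, we obtain $c_1(A)^k=0$. This is impossible because $z$ is generically finite.
\end{proof}

Expand
$$F^j(z+y)=\sum_{i=0}^{e_j}F^j_i(z;y)\, ,$$
where $F^j_i$ has degree $i$ in $y$. Let $\nabla F^j_i(z;y)\in V^*$ be the differential with respect to $y$.

\begin{lem}\label{polars}
Let $Y\subset X$ be irreducible of dimension $k$, let $z\in Y$ be general, and let $T=T_z\widehat Y$. Let $S\subset T$ be an irreducible closed cone. Let $\nu$ be the rank, for general $y\in S$, of the $q$ linear forms
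$$\nabla F^j_i(z;y)|_T\, ,\qquad 1\leq j\leq s\, ,\quad 2\leq i\leq e_j\, .$$
If $\nu<q$, then $\dim S\leq r+1-k+\nu$.
\end{lem}

\begin{proof}
Let $W_i$ be the vector space with a basis indexed by the $j$ with $e_j\geq i$, and let $s_i=\dim W_i$. For $\lambda\in W_i$, write $G_\lambda(y)=\sum_j\lambda^j\,\nabla F^j_i(z;y)$.

Choose the least $i$ for which, at a general $y\in S$, there is a nontrivial relation
$$\big(G_{\lambda_2}(y)+\cdots+G_{\lambda_i}(y)\big)|_T=0\, ,\qquad \lambda_l\in W_l\, .$$
The relations form a vector bundle over an open subset of $S$. Its closure $I$ is irreducible of codimension at most $\nu$ in $S\times W_2\times\cdots\times W_i$, and $\lambda_i\neq0$ at a general point of $I$. The action $(y,\lambda_l)\mapsto(ty,t^{i-l}\lambda_l)$ preserves $I$. Letting $t\to0$, we find a point of $I$ at which $\lambda_i$ is the only nonzero entry. Let $I'\subset S\times W_i$ be a component through this point of $I\cap\{\lambda_2=\cdots=\lambda_{i-1}=0\}$. Then
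$$\dim I'\geq\dim S+s_i-\nu\, ,$$
and $G_\lambda(y)|_T=0$ for all $(y,\lambda)\in I'$. If $y$ vanishes identically on $I'$, then $\dim S\leq\nu$ and we are done. So assume that both $y$ and $\lambda$ are nonzero at a general point of $I'$.

Consider the $s$ vectors
$$\nabla F^j_i(z;y)\quad(e_j\geq i)\, ,\qquad \nabla F^j(z)\quad(e_j<i)\, .$$
Their linear dependence is a closed condition on $Y\times\bP(V)$. For $y=z$, they are nonzero multiples of the $\nabla F^j(z)$, and are independent since $X$ is nonsingular. By Lemma \ref{bott}, they are independent for our general $z$ and every nonzero $y\in T$. Hence the linear map
$$\Phi:(\mathrm{Sym}^{i-1}T\otimes W_i)\oplus\bC^{s-s_i}\to V^*\, ,\qquad (y^{i-1}\otimes\lambda,\mu)\mapsto G_\lambda(y)+\sum_{e_j<i}\mu_j\nabla F^j(z)\, ,$$
has no nonzero zero on the closed cone of vectors $(y^{i-1}\otimes\lambda,\mu)$. It is therefore finite on that cone. The image of $I'\times\bC^{s-s_i}$ in the cone has dimension at least $\dim S+s-\nu-1$. It is sent by $\Phi$ into $T^\perp$, which has dimension $r+s-k$. The inequality follows.
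\end{proof}

\subsection{Collinear pairs}

\begin{lem}\label{pairs}
Let $Y\subset X$ be a closed subset of dimension $k$. Every irreducible closed $\Gamma\subset\Lambda(Y)$ satisfies
$$\fd(\Gamma)\leq2\max\{k-q,\lfloor r/2\rfloor\}\, .$$
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is not contained in the diagonal. Let $\mathcal F$ be the closure of the set of lines spanned by its points. Since the bound is nondecreasing in $k$, we may replace $Y$ by the union of these lines. Let $(z_1,z_2)\in\Gamma$ be general, let $\ell$ be the line it spans, and let $z$ be a general point of $\ell$. Then $(\ell,z)$ is a general point of the universal line over $\mathcal F$, and $z$ is general in $Y$.

View $T_\ell\mathcal F$ as a subspace of $\Hom(\widehat\ell,V/\widehat\ell)$. For $u\in\ell$, let $A_u\subset V/\widehat\ell$ be the space of values of those $\theta\in T_\ell\mathcal F$ with $\theta(u)=0$. It is isomorphic to the tangent space at $\ell$ to the scheme of lines of $\mathcal F$ through $u$. The fiber of $\pr_i:\Gamma\to Y$ at $(z_1,z_2)$ therefore has dimension at most $\dim A_{z_i}+1$, and
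\begin{equation}\label{fdbound}
\fd(\Gamma)\leq\dim A_{z_1}+\dim A_{z_2}+2\, .
\end{equation}

Let $S\subset T=T_z\widehat Y$ be the cone swept out by the component containing $\ell$ of the family of lines of $\mathcal F$ through $z$. By generic smoothness, $\dim S=\dim A_z+2$. Define $\nu$ as in Lemma \ref{polars}, and let
$$P=T\cap\bigcap_{u\in\ell}T_u\widehat X\, .$$
We have $\nabla F^j(z+ty)=\sum_it^{i-1}\nabla F^j_i(z;y)$, and the terms with $i=1$ vanish on $T$. Hence $\dim P=k+1-\nu$.

If $\theta\in T_\ell\mathcal F$ kills $z_i$, its image is spanned by $\theta(u)$ for any other $u\in\ell$. Since $\theta(u)$ is tangent to $X$ at $u$ and $\theta(z)$ is tangent to $Y$ at $z$, we obtain
$$A_{z_1}+A_{z_2}\subset P/\widehat\ell\, .$$
If $v\in A_{z_1}\cap A_{z_2}$, then $T_\ell\mathcal F$ contains every homomorphism with image in $\bC v$. So
$$A_{z_1}\cap A_{z_2}\subset A_z\, .$$

If $\nu=q$, the first inclusion and \eqref{fdbound} give $\fd(\Gamma)\leq2(k-q)$. If $\nu<q$, the two inclusions and Lemma \ref{polars} give
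$$\fd(\Gamma)\leq\dim P+\dim S-2\leq r\, .$$
Suppose $\fd(\Gamma)=r$ in the second case. Then \eqref{fdbound} is an equality, so each of the two points can be moved along $\ell$ inside $\Gamma$ while the other stays fixed. Hence $\Gamma$ is the union of the sets $\ell\times\ell$ for $\ell\in\mathcal F$. By symmetry, $r=\fd(\Gamma)$ is even.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lines}]
By Lemma \ref{pairs}, a subvariety of dimension $k$ has property $(L)_a$ for
$$a=\max\{k+1-q,\lfloor r/2\rfloor+1\}\, .$$
This proves (a). It also proves (b) for $k>r/2$, since $k+1-q=\iota-(r-k)<a_k$ and $r/2+1<a_k$.

If $k<r/2$, take $a=k+1<a_k$, for which $(L)_a$ is automatic. If $k=r/2$ and $Y$ is not linear, take $a=k$. To see that $\fd(\Gamma)\leq2k-2$, suppose that one projection of $\Gamma$ has fibers of dimension $k$. Its image then lies in the vertex of $Y$, which has dimension at most $k-2$. So the fibers of the other projection have dimension at most $k-2$.

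For hypersurfaces, (c) can be found in \cite{starr}. In general, let $\Pi,\Pi'\subset X$ be linear spaces of dimension $m=r/2$ which meet in $\bP^l$, where $-1\leq l\leq m$. The excess intersection formula \cite[\S6.3]{fulton} and the substitution $w=h/(1+h)$ give
$$\Pi\cdot\Pi'=[h^l]\,\frac{(1+h)^{s+l}}{\prod_j(1+e_jh)}=[w^l]\,\frac{1}{(1-w)\prod_j(1+(e_j-1)w)}=\sum_{i=0}^l(-1)^i\sigma_i\, .$$
Here $\sigma_i$ is the complete symmetric polynomial of degree $i$ in the $e_j-1$. Since $q\geq2$, the $\sigma_i$ are positive and strictly increasing, so $\Pi\cdot\Pi'\neq\Pi\cdot\Pi$ for $l<m$. Distinct $m$-planes thus have distinct homology classes, and every connected component of the scheme of $m$-planes in $X$ is a point.
\end{proof}

\section{Analysis of the space of maps}\label{sec:maps}

\subsection{Bend-and-break}
We write $\Mor_\delta(C,X)$ for the space of morphisms of degree $\delta$, with its reduced structure. Property $(L)_a$ bounds the dimension which is lost when a rational curve is broken off at a given point of $C$.

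\begin{lem}\label{break}
Work over an algebraically closed field of any characteristic. Let $C$ be a nonsingular projective curve, and let $\cY\subset C\times\bP(V)$ be a closed subset. Suppose that the fiber $Y$ over some $p\in C$ has dimension $k$ and property $(L)_a$. Let $B\subset\Mor_\delta(C,\bP(V))$ be an irreducible locally closed set of maps with graphs in $\cY$, and let $k_0=\dim\{f(p):f\in B\}$. Then
$$\dim B\leq a\delta+\frac{k+k_0}{2}\leq a\delta+k\, .$$
\end{lem}

\begin{proof}
We use induction on $\delta$. We may assume $\dim B>k_0$, which forces $\delta>0$.

Let $Q$ be the Quot scheme of pairs $(L,x)$, where $L\in\Pic^\delta(C)$ and $x\in H^0(L)\otimes V$ is nonzero and taken up to scale. Let $\overline B\subset Q\times Y$ be the closure of $\{(f,f(p)):f\in B\}$. At a point $(L,x,z)\in\overline B$, we have $x(p)=tz$, where $t$ is a section of a line bundle on $\overline B$.

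Since $\dim B>k_0$, there is a complete irreducible curve $\Sigma\subset\overline B$ meeting $B$ on which $z$ is constant. If $t$ had no zero on $\Sigma$, the rational map $\Sigma\times C\dashrightarrow\bP(V)$ would be regular along $\Sigma\times\{p\}$ and would contract it. By the rigidity lemma, all maps in $\Sigma\cap B$ would coincide. So $t$ vanishes somewhere, and its zero locus has a component $D$ of dimension $\dim B-1$.

At a general point of $D$, the section $x$ vanishes to some order $m\geq1$ at $p$, and along a further divisor of some degree $m'$. It defines a map $f'$ of degree $\delta-m-m'$ with graph in $\cY$. These maps are dense in an irreducible family $B'$. Let $\Gamma\subset Y\times Y$ be the closure of the set of pairs $(z,f'(p))$, and let $k_1=\dim\pr_2(\Gamma)$. A point of $D$ is determined by $f'$, the divisor, and $z$, so
$$\dim B-1\leq\dim B'+m'+\dim\Gamma-k_1\, .$$
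By induction, $\dim B'+m'\leq a(\delta-m)+(k+k_1)/2$. It remains to show
\begin{equation}\label{gamma}
\dim\Gamma\leq\frac{k_0+k_1}{2}+am-1\, .
\end{equation}

If $m\geq2$, then \eqref{gamma} follows from $\dim\Gamma\leq k_0+k_1$ and $k_0,k_1\leq k\leq2a-1$. If $m=1$, it follows from $(L)_a$ once we know $\Gamma\subset\Lambda(Y)$. Let $w$ be a local parameter at $p$. Along an arc in $B$ tending to a general point of $D$, we can write $x=tz+wx'$, where $x'(p)$ tends to a vector representing $f'(p)$. Substitute $w=\lambda t$, divide by $t$, and pass to the limit. Since $\cY$ is closed, $z+\lambda x'(p)$ lies in the cone over $Y$ for every scalar $\lambda$, as required.
\end{proof}

The next statement is obtained by Mori's method of reduction to positive characteristic \cite{mori}.

\begin{cor}\label{degree}
Let $\cY\subset C\times\bP(V)$ be an irreducible complex subvariety dominating $C$, with a fiber having property $(L)_a$. Let $\widetilde\cY\to\cY$ be a resolution. Let $\sigma$ be a section of $\widetilde\cY\to C$ which meets the locus where the resolution is an isomorphism. If $\sigma$ has degree $\delta$ in $\bP(V)$, then its normal bundle $E$ satisfies $\deg E\leq a\delta$.
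\end{cor}

\begin{proof}
Let $Y$ be the given fiber and $k$ its dimension. The condition on $\fd$ in $(L)_a$ holds if and only if $\Lambda(Y)$ is a finite union of locally closed sets, on each of which the maximal fiber dimensions of the two projections sum to at most $2a-2$. It is therefore preserved when we spread out all of the data and pass to a general reduction over the algebraic closure of a finite field.

There, Frobenius provides maps $C'\to C$ of arbitrarily large degree $N$, where $C'$ has the same genus $g$ as $C$. The morphism $\widetilde\cY\to C$ is smooth along $\sigma$. By \cite[II.1.7]{kollar}, the composite $C'\to\widetilde\cY$ deforms over $C$ in a family of dimension at least $N\deg E+k(1-g)$. A general deformation is determined by the induced map $C'\to\bP(V)$, which has degree $N\delta$ and has graph in $C'\times_C\cY$. Lemma \ref{break} gives
$$N\deg E+k(1-g)\leq aN\delta+k\, .$$
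Now let $N$ tend to infinity.
\end{proof}

\subsection{Vector bundles on a general curve}
We need a weak Brill--Noether statement in higher rank.

\begin{lem}\label{bn}
Fix $\rho\geq1$ and $\eps>0$. If $g$ is sufficiently large, every semistable bundle $G$ of rank $\rho$ on a general curve of genus $g$ satisfies
$$\min\{h^0(G),h^1(G)\}\leq\eps g\, .$$
\end{lem}

The proof uses a degeneration to a chain of curves, as in the theory of limit linear series \cite{eh,teixidor}. Our components have large fixed genus.

Call a vector bundle $A$ on a nonsingular curve \emph{small} if $\chi(S)\leq0$ for every subsheaf $S\subset A$. If $A$ has rank $\rho$ and the curve has genus $h$, then all subsheaves have slope at most $h-1$. Twisting down until all slopes are negative, we find
\begin{equation}\label{crude}
h^0(A\otimes M)\leq\rho(h+\deg M)
\end{equation}
for every line bundle $M$ of nonnegative degree.

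\begin{lem}\label{average}
Let $D$ be a nonsingular curve of genus $h\geq2$ with simple Jacobian, and let $\eta\in\Pic^0(D)$ have infinite order. For each $\rho$, there is an integer $J\geq1$ such that
$$\frac1J\sum_{j=0}^{J-1}h^0(A\otimes\eta^j)\leq\rho^2+\rho$$
for every small bundle $A$ on $D$ of rank $\rho$ with $\chi(A)>-3\rho$.
\end{lem}

\begin{proof}
We first show $h^0(A\otimes\xi)\leq\rho^2$ for general $\xi\in\Pic^0(D)$. For $t\geq0$ and general $\xi\in\Pic^{-t}(D)$, let $S_\xi\subset A$ be the subbundle generically generated by $\Hom(\xi^{-1},A)$, and let $\rho_t$ be its rank. Twisting down by a general point lowers $h^0$ by $\rho_t$. So the general value of $h^0(A\otimes\xi)$ in degree $0$ is $\sum_{t\geq0}\rho_t$. The sequence $\rho_t$ is nonincreasing, and it suffices to exclude $\rho_t=\rho_{t+1}>0$.

In that case, $S_\xi=S_{\xi(-u)}=S_{\xi(v-u)}$ for general $\xi\in\Pic^{-t}(D)$ and general $u,v\in D$. A general element of $\Pic^0(D)$ is a sum of $h$ general differences $v-u$, so $S=S_\xi$ is independent of the general $\xi$. We now use the first-order argument of generic vanishing \cite{gl}. At a general $\xi$, all sections of $S\otimes\xi$ extend along all deformations of $\xi$. The cup product $H^0(S\otimes\xi)\otimes H^1(\cO_D)\to H^1(S\otimes\xi)$ therefore vanishes. By duality, so does
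$$H^0(S\otimes\xi)\otimes H^0(K_D\otimes S^*\otimes\xi^{-1})\to H^0(K_D)\, .$$
Since $S\otimes\xi$ is generically generated by sections, $h^1(S\otimes\xi)=0$. Then $\chi(S)\geq\chi(S\otimes\xi)>0$, contrary to smallness.

The bundles $A$ in the statement form a bounded family. Hence each of the proper closed sets $\{\xi:h^0(A\otimes\xi)>\rho^2\}$ lies in a member $H$ of one fixed complete linear system on $\Pic^0(D)$. We claim
\begin{equation}\label{density}
\lim_{J\to\infty}\ \max_H\ \frac1J\,\#\{0\leq j<J:\eta^j\in H\}=0\, .
\end{equation}
Let $K$ be the closure, in the classical topology, of the group generated by $\eta$. The powers of $\eta$ are equidistributed for the Haar measure of $K$. As $K$ is infinite and the Jacobian is simple, each component of $K$ is Zariski dense. So every $H\cap K$ is a real analytic subset of measure zero. If \eqref{density} failed, we could choose divisors $H_i$ and integers $J_i\to\infty$ with proportions at least $\gamma>0$, and with $H_i$ converging to some $H$. Every closed neighborhood of $H$ contains almost all $H_i$, and so would have measure at least $\gamma$. This contradiction proves the claim.

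Choose $J$ for which the maximum in \eqref{density} is at most $1/h$. By \eqref{crude}, each exceptional term of the sum is at most $\rho h$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bn}]
By Serre duality, we may assume $\chi(G)\leq0$ and bound $h^0(G)$. After twisting by an effective divisor, we may assume $-\rho<\chi(G)\leq0$. The curves carrying such a semistable bundle with $h^0(G)>\eps g$ form a constructible subset of $\cM_g$. Suppose it is dense.

Choose $h\geq2$ with $(\rho^2+3\rho)/h<\eps$. Choose a curve $D$ of genus $h$ with simple Jacobian and points $P,Q\in D$ for which $\eta=\cO(Q-P)$ has infinite order. Let $J$ be as in Lemma \ref{average}. Form a chain $C_0\cup\cdots\cup C_{m+1}$ of genus $g$ by gluing $Q_i\in C_i$ to $P_{i+1}\in C_{i+1}$. Here $C_0$ has genus $1$, the curves $(C_i,P_i,Q_i)$ for $1\leq i\leq m$ are copies of $(D,P,Q)$, and $C_{m+1}$ has genus between $1$ and $h$.

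Take a general one-parameter smoothing of the chain. Its total space is nonsingular. The line bundle $M=\cO(\sum_i iC_i)$ is trivial on the generic fiber. It restricts to $\cO(Q_0)$ on $C_0$, to $\eta$ on each copy of $D$, and to $\cO(-P_{m+1})$ on $C_{m+1}$.

After a finite base change, the generic fiber carries a bundle $G$ as above. We use semistable reduction for sheaves, which is due to Langton \cite{langton} and follows in this generality from the construction of the projective relative moduli space in \cite[Theorem 1.21]{simpson}. After a further base change, $G$ extends to a flat family of sheaves whose special fiber $\overline G$ is pure and semistable. In particular, all subsheaves of $\overline G$ have $\chi\leq0$.

Let $G_i$ be the restriction of $\overline G$ to $C_i$ modulo torsion, a bundle of rank $\rho$. Then $\overline G\subset\bigoplus G_i$. Since $G_i$ is a quotient of $\overline G$, we have $\chi(G_i)\geq\chi(\overline G)>-\rho$. Let $A_i$ be the twist of $G_i$ down by the nodes on $C_i$. It is isomorphic to the product of $\overline G$ with the ideal of the union of the other components, and hence is small. Also, $\chi(A_i)>-3\rho$. For $0\leq j<J$, semicontinuity and \eqref{crude} give
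$$h^0(G)\leq\sum_{i=0}^{m+1}h^0(G_i\otimes M^j)\leq\rho(J+1)+\rho(h+1)+\sum_{i=1}^m\big(2\rho+h^0(A_i\otimes\eta^j)\big)\, .$$
Averaging over $j$ and using $m\leq g/h$, we obtain
$$h^0(G)\leq\rho(J+h+2)+\frac{\rho^2+3\rho}{h}\,g\, .$$
The right side is less than $\eps g$ for large $g$, a contradiction.
\end{proof}

\begin{cor}\label{interpolation}
Fix $r$ and $\eps>0$, and let $C$ be a general curve of sufficiently large genus $g$. Let $E$ be a bundle of rank at most $r$ on $C$. Suppose that $H^0(E)\to\bigoplus_{i=1}^lE|_{u_i}$ is surjective for some distinct points $u_1,\ldots,u_l$ with $l>\eps g$. Then $h^1(E)\leq r\eps g$.
\end{cor}

\begin{proof}
The Harder--Narasimhan factor $G$ of least slope is a quotient of $E$, so $h^0(G)\geq l>\eps g$. By Lemma \ref{bn}, $h^1(G)\leq\eps g$ and $\chi(G)>0$. All of the factors then have $\chi>0$, and so have $h^1\leq\eps g$.
\end{proof}

\subsection{Maps from a general curve}
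We combine the two estimates. The strategy of controlling a large family of maps by the subvariety of $C\times X$ which it sweeps out is familiar from \cite{lrt}.

\begin{prop}\label{dimension}
Fix $\eps>0$. Let $C$ be a general curve of genus $g$, sufficiently large in terms of $r$ and $\eps$. For every $\delta$, each irreducible component $B$ of $\Mor_\delta(C,X)$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] For some integer $0\leq k\leq r$,
$$\dim B\leq\Big(a_k-\frac1r\Big)\delta-k(g-1)+\eps g\, .$$
\item[(ii)] All maps in $B$ have image in one linear space $\Pi\subset X$ of dimension $k=r/2$, and
$$\dim B\leq a_k\delta-k(g-1)\, .$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eps'=\eps/(2r^2)$ and $l=\lfloor\eps'g\rfloor+1$. For large $g$, we have $l>r$ and $r^2l+r\eps'g\leq\eps g$.

Let $\phi(j)$ be the dimension of the image of the map $B\to X^j$ given by evaluation at $j$ general points of $C$. By generic smoothness, $\phi(j)$ is also the rank of the corresponding evaluation on $T_fB\subset H^0(f^*T_X)$ for general $f$. The increments $\phi(j+1)-\phi(j)$ are therefore nonincreasing and lie between $0$ and $r$. So there are integers $j\leq rl$ and $0\leq k\leq r$ with
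$$\phi(j+i)=\phi(j)+ik\qquad\text{for }0\leq i\leq l\, .$$
Let $B'$ be the component through a general $f\in B$ of the fiber of $B\to X^j$. Then
$$\dim B\leq\dim B'+r^2l\, ,$$
and the evaluation of $B'$ at $i\leq l$ further general points has image of dimension $ik$. If $k=0$, then $B'$ is a point and (i) holds. Assume $k\geq1$.

Let $\cY\subset C\times X$ be the closure of the union of the graphs of the maps in $B'$. Its general fiber over $C$ is irreducible of dimension $k$. The general members of $B'$ lift to a family of sections of a resolution of $\cY$. Let $E$ be the normal bundle of a general lift. It has rank $k$, and $\dim B'\leq h^0(E)$. By generic smoothness, $H^0(E)$ surjects onto the sum of the fibers of $E$ at $l$ general points. Corollary \ref{interpolation}, applied with $\eps'$, gives
$$\dim B\leq\chi(E)+r\eps'g+r^2l\leq\deg E-k(g-1)+\eps g\, .$$

Suppose the general fiber of $\cY$ is not a linear space of dimension $r/2$. Then Proposition \ref{lines}(b) and Corollary \ref{degree} give $\deg E\leq a\delta$ for an integer $a<a_k$. Since $ra_k$ is an integer, (i) follows.

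So if (i) fails, the general fibers of $\cY$ are linear spaces of dimension $k=r/2$. By Proposition \ref{lines}(c), they are all equal. A general member of $B'$ passes through $l>k$ general points of this linear space, and thus spans it. Since $f$ was general in $B$ and there are only finitely many such linear spaces, all maps in $B$ have image in the same $\Pi$, and a general one spans $\Pi$. By the Brill--Noether theorem \cite{gh}, the space of nondegenerate maps of degree $\delta$ from a general curve to $\bP^k$ has dimension $(k+1)\delta-k(g-1)$ when nonempty. As $a_{r/2}=r/2+1$, we obtain (ii).
\end{proof}

\section{The range of enumerativity}\label{sec:range}

\subsection{Constant spines}
We first construct boundary points by adapting the standard example for projective space, see \cite[Example 1.3]{bllrst}.

\begin{prop}\label{constant}
If $g\geq1$ and $2n-d\leq c$, then a general fiber of $\tau$ contains a stable map with singular domain.
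\end{prop}

\begin{proof}
The union $S_x$ of the lines of $X$ through a point $x$ is cut out in $X$ by the $q$ equations $F^j_i(x;y)=0$ with $1\leq i<e_j$. In particular, there is a line through every point of $X$, and any $\lfloor r/q\rfloor$ of the sets $S_x$ have a common point.

Any two distinct points $z,x\in X$ are joined by a chain of rational curves of total degree at most $2$. This is well known \cite{bh}, and can be seen as follows. For $w\in\bC$ and $v\in V$, expand
$$F^j(wu^{-1}z+v+wux)=\sum_{|i|<e_j}u^iw^{|i|}\,\Psi^j_i(w,v)\, .$$
The $\Psi^j_i$ are $2q+s\leq\dim V$ forms of positive degree in $\dim V+1$ variables, so they have a nontrivial common zero. If $w\neq0$, we obtain a rational curve of degree at most $2$ through $z$ and $x$. If $w=0$, the equations say that $v\in S_z\cap S_x$.

Now contract $C$ to a point $z$, chosen in one of the following ways.
\begin{enumerate}
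\item[$\bullet$] If $n\leq\lfloor r/q\rfloor$, choose $z$ in all of the $S_{x_i}$.
\item[$\bullet$] If $n>\lfloor r/q\rfloor=c$, choose $z\in S_{x_1}\cap\cdots\cap S_{x_c}$.
\item[$\bullet$] Otherwise $c=2$. Choose $z=x_1$, and leave the first marking on $C$.
\end{enumerate}
At each remaining $p_i$, attach a chain from $z$ to $x_i$ carrying the $i$-th marking. Use a line if $z\in S_{x_i}$, and a chain of degree at most $2$ if not. In the first case, the total degree is $n$, and $n\leq d$ by \eqref{wellposed}. In the other cases, it is at most $2n-c\leq d$. To reach degree $d$, attach a cover of a line through $z$ at an unmarked point.
\end{proof}

\subsection{Degenerate solutions}
Fix a general point $(C,p_1,\ldots,p_n,x_1,\ldots,x_n)$ as before.

\begin{defn}
A \textbf{degenerate solution} is a morphism $f:C\to X$ of degree $\delta<d$, together with a partition of $\{1,\ldots,n\}$ into sets $I_0,I_1,I_2$ of sizes $n_0,n_1,n_2$, such that:
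\begin{enumerate}
\item[(a)] $f(p_i)=x_i$ for $i\in I_0$,
\item[(b)] $f(p_i)\in S_{x_i}$ for $i\in I_1$,
\item[(c)] $\delta+n_1+2n_2\leq d$.
\end{enumerate}
\end{defn}

The spine of a boundary point of the fiber of $\tau$ is a degenerate solution. Indeed, each rational tree has positive degree and carries at most one marking, and a tree carrying the $i$-th marking is attached at $p_i$. We let $I_0$, $I_1$, and $I_2$ index the markings on the spine, on trees of degree $1$, and on trees of higher degree.

Set $b=rn_0+qn_1$. Condition (c) and \eqref{wellposed} give
\begin{align}
\delta&\leq2n_0+n_1-(2n-d)\, ,\label{ineq1}\\
\iota\delta-r(g-1)&\leq b-n_1-\kappa n_2\, .\label{ineq2}
\end{align}
If $n_0=n$, then \eqref{ineq2} is strict because $\delta<d$.

\begin{lem}\label{family}
Suppose there is a degenerate solution with the above invariants.
\begin{enumerate}
\item[(a)] Some component $B$ of $\Mor_\delta(C,X)$ has $\dim B\geq b$ and dominates $X^{n_0}$ under evaluation at the $p_i$ with $i\in I_0$.
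\item[(b)] A general $f\in B$ satisfies $h^1(f^*T_X)\geq\max\{1,n-n_0\}$.
\item[(c)] We have $n_0\leq g$ and $n\leq rg+1$.
\item[(d)] If $\delta=0$, then $2n_0+n_1\leq c$.
\end{enumerate}
\end{lem}

\begin{proof}
Every line through a general point of $X$ is free \cite[II.3.11]{kollar}. The free lines through an arbitrary point form a family of dimension $\iota-2$, if there are any, and so sweep out a set of dimension at most $\iota-1=r-q$. The tuples $(x_i)$ obtained from the maps in a component $B$, using only free lines, therefore form a set of dimension at most $\dim B+(r-q)n_1+rn_2$. For some $B$, this set is dense in $X^n$, which proves (a).

Part (b) follows from \eqref{ineq2} and
$$b\leq\dim B\leq\iota\delta-r(g-1)+h^1(f^*T_X)\, .$$

For (c), suppose first that $n_0\geq1$. We argue as in \cite[Proposition 13]{lp}. By (a), $H^0(f^*T_X)$ surjects onto the sum of the fibers at $n_0$ general points. Hence there is a generically surjective map $\cO(D)^{\oplus r}\to f^*T_X$, where $D$ is a general effective divisor of degree $n_0-1$. Therefore
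$$h^1(f^*T_X)\leq r\max\{0,g-n_0+1\}\, .$$
By (b), we have $n_0\leq g$ and $n\leq n_0+r(g-n_0+1)\leq rg+1$. Suppose next that $n_0=0$. Proposition \ref{lines}(a) and Lemma \ref{break} give $b\leq\dim B\leq\iota\delta+r$. Then \eqref{ineq2} yields $n\leq n_1+\kappa n_2\leq rg$.

If $\delta=0$, then $B=X$ and $b\leq r$. So either $(n_0,n_1)=(1,0)$, or $n_0=0$ and $n_1\leq r/q$. This proves (d).
\end{proof}

The bound $\dim B\leq\iota\delta+r$ used in the proof was established for general hypersurfaces of index at least $3$ by Jovinelly, Lehmann, and Riedl \cite{jlr}.

\begin{proof}[Proof of Proposition \ref{allg}]
If $n\geq rg+2$, there are no degenerate solutions by Lemma \ref{family}(c). Since $n\geq g+1$, the general fiber of $\tau$ is also finite and reduced.

Suppose $2\iota=r+1$ and $n\leq rg+1$. Then $c=2$, the genus is positive by stability, and \eqref{wellposed} gives $2n-d\leq2$. Proposition \ref{constant} applies.
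\end{proof}

\subsection{Nonconstant spines}

\begin{prop}\label{nonconstant}
Let $g$ be sufficiently large in terms of $r$. If $2n-d>0$, then every degenerate solution has $\delta=0$.
\end{prop}

\begin{proof}
From $2\iota n>\iota d=r(n+g-1)$, we obtain
\begin{equation}\label{nlarge}
n>\frac{r(g-1)}{\kappa}\geq\frac{r}{r-2}\,(g-1)\, .
\end{equation}
Fix $\eps=1/(6r^2)$. Suppose there is a degenerate solution with $\delta>0$, and let $B$ be as in Lemma \ref{family}. A general curve has gonality greater than $g/2$, so $\delta>g/2$.

We claim $n_0\leq\eps g$. Otherwise, Corollary \ref{interpolation} gives $h^1(f^*T_X)\leq r\eps g$ for general $f\in B$. Parts (b) and (c) of Lemma \ref{family} then give $n\leq(1+r\eps)g$, which contradicts \eqref{nlarge} for large $g$.

Let $0\leq k\leq r$ and $t=k/r$. Since $q+\kappa=\iota+1$, we have
$$a_k\delta-k(g-1)=t\big((\iota+1)\delta-r(g-1)\big)+(1-t)\,q\delta\, .$$
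By \eqref{ineq1}, $\delta<2n_0+n_1$. Adding \eqref{ineq2} gives $(\iota+1)\delta-r(g-1)<b+2n_0$. Since $2q\leq r+1$, we also have $q\delta<b+2n_0$. Therefore
\begin{equation}\label{key}
a_k\delta-k(g-1)<b+2n_0\, .
\end{equation}

Now apply Proposition \ref{dimension}. In case (i), the inequality \eqref{key} gives
$$\dim B<b+3\eps g-\frac{\delta}{r}<b\, .$$
In case (ii), the maps in $B$ miss a general point of $X$, so $n_0=0$ and \eqref{key} again gives $\dim B<b$. Both conclusions contradict Lemma \ref{family}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $2n-d\leq c$, strong enumerativity fails by Proposition \ref{constant}. Suppose $2n-d>c$ and $g$ is large. A degenerate solution has $\delta=0$ by Proposition \ref{nonconstant}. Then \eqref{ineq1} gives $2n_0+n_1>c$, contrary to Lemma \ref{family}(d). So a general fiber of $\tau$ avoids the boundary. It is finite and reduced, since $n\geq g+1$ by \eqref{nlarge}.
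\end{proof}

\begin{ex}\label{exception}
Theorem \ref{main} requires a hypothesis on the genus. Let $X$ be a cubic hypersurface of dimension $r\geq9$, and let $(g,d,n)=(2,r,r-2)$. Then $2n-d=r-4>c$.

Let $\pi:C\to\bP^1$ be the hyperelliptic map, and consider $x\in\bP(V\otimes H^0(\cO_{\bP^1}(1)))=\bP^{2r+3}$. We ask that $x$ take values in the cone over $X$, and that $x(\pi(p_i))$ lie in the cone over $S_{x_i}$. These are $4+2n=2r$ homogeneous equations, so there is a solution. A solution of rank $1$ would give a point lying on $n-1>r/2$ of the $S_{x_i}$, which is excluded by the dimension count in Lemma \ref{family}. So $x$ parametrizes a line. Attaching $n$ lines to $x\circ\pi$, we obtain a boundary point in the general fiber of $\tau$.
\end{ex}

\section{The geometric degree at the threshold}\label{sec:strict}

Assume now that $2n-d=c$ and that $g$ is large in terms of $r$. By \eqref{nlarge}, we have $n\geq g+1$ and $d-n\geq g$. In particular, $\Tev^X_{g,d}$ is defined. We will express $\vTev^X_{g,d}$ as an intersection number on a projective bundle over $\Pic^d(C)$, following the method of Lian \cite{lian}. We then show that the constant maps contribute positively.

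\subsection{An intersection problem over the Jacobian}
Let $\bP\to\Pic^d(C)$ be the projective bundle of pairs $(L,x)$, where $x\in H^0(L)\otimes V$ is nonzero and taken up to scale. We construct $\bP$ from the Poincar\'e bundle normalized at $p_1$, and write $\zeta=c_1(\cO_\bP(1))$. The universal section $x$ takes values in $\cL\otimes V$, where $\cL$ is the twist of the Poincar\'e bundle by $\cO_\bP(1)$. Each $\cL_i=\cL|_{\{p_i\}\times\bP}$ has numerical class $\zeta$.

The values $x(p_i)$ define a section of
$$E_1=\bigoplus_{i=1}^n\cL_i\otimes(V/\bC x_i)\, .$$
Let $\bP_1$ be its zero scheme. On $\bP_1$, we have $x(p_i)=t_ix_i$ for a section $t_i$ of $\cL_i$.

We modify the family $C\times\bP_1$ along $\{p_i\}\times\{t_i=0\}$. If $w$ is a local equation of $p_i$, the modification is given locally by
$$\{\alpha w=\beta t_i\}\subset C\times\bP_1\times\bP^1_{[\alpha:\beta]}\, .$$
The result is a flat family of nodal curves $\widetilde\pi:\widetilde{\mathcal C}\to\bP_1$, with a rational tail at $p_i$ exactly where $t_i=0$. It has sections $\widetilde p_i=\{\beta=0\}$. Let $\widetilde\cL$ be the pullback of $\cL(-\sum p_i)$, twisted by $\sum\widetilde p_i$. Writing $x=t_ix_i+wx'$ near $p_i$, we lift $x$ to the section
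$$\widetilde x=\alpha x_i+\beta x'$$
of $\widetilde\cL\otimes V$. The relation $\alpha w=\beta t_i$ shows that $\widetilde x$ is independent of the local trivializations. Since $F^j(x_i)=0$, the $F^j(\widetilde x)$ define a section of
$$E_2=\bigoplus_{j=1}^s\widetilde\pi_*\Big(\widetilde\cL^{\,e_j}\big(-\textstyle\sum_i\widetilde p_i\big)\Big)\, .$$
Let $Z\subset\bP_1$ be its zero scheme.

The section $\widetilde x$ trivializes $\widetilde\cL$ along $\widetilde p_i$, so the conormal bundle of $\widetilde p_i$ is isomorphic to $\cL_i$. Filter the $j$-th summand of $E_2$ by the orders of vanishing along the $\widetilde p_i$, up to order $e_j$. The graded pieces are
\begin{equation}\label{pieces}
\cL_i^{\,m}\quad(1\leq i\leq n,\ 1\leq m\leq e_j-1)\qquad\text{and}\qquad\pi_*\Big(\cL^{e_j}\big(-e_j\textstyle\sum_ip_i\big)\Big)\, ,
\end{equation}
where $\pi$ is the projection from $C\times\bP_1$. Since $e_j(d-n)>2g-2$, there are no higher direct images and $E_2$ is a vector bundle. The last piece has rank $R_j=e_j(d-n)-g+1$. By \eqref{wellposed}, the ranks of $E_1$ and $E_2$ add up to $\dim\bP$.

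The bundles \eqref{pieces} are defined on all of $\bP$, so we may regard $c_{\mathrm{top}}(E_2)$ as a class on $\bP$.

\begin{lem}\label{euler}
We have $\int_\bP c_{\mathrm{top}}(E_1)\,c_{\mathrm{top}}(E_2)=\vTev^X_{g,d}$.
\end{lem}

\begin{proof}
Let $\theta$ be the theta class on $\Pic^d(C)$. By Grothendieck--Riemann--Roch, the direct image of the $e$-th power of the Poincar\'e bundle, twisted by a fixed divisor on $C$, has total Chern class $\exp(-e^2\theta)$ in cohomology. The last bundle in \eqref{pieces} therefore has top Chern class $(e_j\zeta)^{R_j}\exp(-e_j\theta/\zeta)$. The integrand is
$$\prod_{j=1}^s\Big(\big((e_j-1)!\big)^ne_j^{R_j}\Big)\cdot\zeta^{\dim\bP}\exp\Big(-\sum_je_j\,\theta/\zeta\Big)\, .$$
The pushforward of $\sum_m\zeta^m$ to $\Pic^d(C)$ is $\exp((r+s+1)\theta)$. Since $r+s+1-\sum e_j=\iota$ and $\int\exp(\iota\theta)=\iota^g$, we recover the formula of Theorem \ref{virtual}.
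\end{proof}

\subsection{Positivity}
We use the following theorem of Fulton and Lazarsfeld \cite{fl}. Let $E$ be an ample vector bundle on a projective variety, and let $\mathfrak C\subset E$ be a nonempty closed cone of pure dimension equal to the rank of $E$. Then the intersection of $\mathfrak C$ with the zero section has positive degree.

\begin{proof}[Proof of Theorem \ref{strict}]
The open subscheme of $Z$ where $x$ has no zero parametrizes the morphisms $f:C\to X$ of degree $d$ with $f(p_i)=x_i$. It consists of $\Tev^X_{g,d}$ reduced points. Its complement $Z'$ is a union of connected components of $Z$.

Let $(L,x)\in Z'$, and let $f:C\to X$ be the map defined by $x$. Let $I_0$, $I_1$, and $I_2$ index the $p_i$ at which $x$ vanishes to order $0$, to order $1$, and to order at least $2$. For $i\in I_1$, the forms $F^j(\alpha x_i+\beta x'(p_i))$ vanish identically, so $f(p_i)\in S_{x_i}$. We thus have a degenerate solution. By Proposition \ref{nonconstant} and Lemma \ref{family}(d), the map $f$ is constant and
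$$n_1+2n_2=2n-(2n_0+n_1)\geq2n-c=d\, .$$
The divisor of zeros of $x$ must then be $\sum_{I_1}p_i+2\sum_{I_2}p_i$. Hence $Z'$ has finite image in $\Pic^d(C)$.

By \eqref{pieces}, the restriction of $E_1\oplus E_2$ to each connected component of $Z'_{\mathrm{red}}$ is an iterated extension of positive powers of $\cO_\bP(1)$. It is therefore ample.

The set $Z'$ is not empty. If $c=\lfloor r/q\rfloor$, take a constant map to a point of $S_{x_1}\cap\cdots\cap S_{x_c}$, with simple zeros at $p_1,\ldots,p_c$ and double zeros at the other $p_i$. Otherwise $c=2$, and we take the constant map to $x_1$ with double zeros at $p_2,\ldots,p_n$.

Let $\mathfrak C_1\subset E_1|_{\bP_1}$ be the normal cone of $\bP_1$ in $\bP$. Let $\mathfrak C$ be the normal cone of $\mathfrak C_1|_Z$ in $\mathfrak C_1$. Then $\mathfrak C\subset(E_1\oplus E_2)|_Z$ is a closed cone of pure dimension $\dim\bP$ which contains the zero section. By \cite[Chapter 6]{fulton}, the degree of its intersection with the zero section is the number computed in Lemma \ref{euler}. Each point of $Z\smallsetminus Z'$ contributes $1$. By the theorem of Fulton and Lazarsfeld, $Z'$ makes a positive contribution. Therefore $\vTev^X_{g,d}>\Tev^X_{g,d}$.
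\end{proof}

\end{document}
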